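\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\Grass}{Gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title[The Dwyer--Fried finiteness criterion]%
{An elementary proof of the Dwyer--Fried finiteness criterion for free abelian covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55N25; Secondary 14F35, 57M10}
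\keywords{Free abelian cover, characteristic variety, Dwyer--Fried set, Milnor exact sequence, special Schubert variety, translated subtorus}

\begin{document}

\begin{abstract}
A regular $\Z^r$-cover of a CW-complex with finite $k$-skeleton has finite Betti numbers through degree $i\le k$ exactly when the character torus of its deck group meets the $i$-th characteristic variety in a finite set. Earlier proofs of this criterion pass through the supports of the Alexander modules.

We give a direct proof, by induction on $r$. It uses the Milnor exact sequence, the Hilbert basis theorem, and linear algebra. We then derive Suciu's Schubert upper bound for the Dwyer--Fried sets, as well as his formula for these sets in the case of translated tori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sect:intro}

In 1987, W.~Dwyer and D.~Fried \cite{DF} found a way to tell which free abelian covers of a finite complex have finite Betti numbers. Papadima and Suciu \cite{PS10} translated their criterion into the language of rank~$1$ local systems, and extended it to complexes with finite $k$-skeleton. In that form it is the central theorem of Suciu's paper \cite{Su}, where it leads to bounds and exact formulas for the set of such covers.

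The purpose of this note is to prove the criterion by a shorter route, which never compares local systems with supports of modules. The proof consists of two lemmas and an induction, all contained in Section~\ref{sect:criterion}.

\subsection{Characteristic varieties}
\label{subsec:intro cv}

Throughout, $X$ is a connected CW-complex with finite $k$-skeleton, $k\ge 1$. We write $G=\pi_1(X)$ and $n=b_1(X)$, and we fix a degree $0\le i\le k$. A character $\rho\colon G\to\C^\times$ defines a rank~$1$ local system $\C_\rho$ on $X$. The identity component $\widehat{G}^\circ$ of the character group is a torus $(\C^\times)^n$, and the \emph{characteristic variety} of interest here is
\begin{equation}
\label{eq:W}
\WW^i(X)=\{\rho\in\widehat{G}^\circ \mid H_j(X,\C_\rho)\ne 0 \text{ for some } j\le i\}.
\end{equation}

\subsection{The finiteness criterion}
\label{subsec:intro df}

Each $r$-plane $P\subseteq H^1(X,\Q)$ determines both a regular $\Z^r$-cover of $X$ and a subtorus $T_P=\exp(P\otimes\C)$ of $\widehat{G}^\circ$. The \emph{Dwyer--Fried set} $\Omega^i_r(X)$ consists of the planes whose cover has finite Betti numbers in all degrees $j\le i$. The criterion \cite[Theorems 4.1 and 4.3]{Su}, which we prove in Theorem~\ref{thm:main}, reads
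\begin{equation}
\label{eq:intro main}
\Omega^i_r(X)=\{P\in\Grass_r(H^1(X,\Q)) \mid T_P\cap\WW^i(X) \text{ is finite}\}.
\end{equation}

The idea is to substitute numbers for the $r$ generators of the deck group, one generator at a time. At each step, the Milnor exact sequence reduces the problem to a question about a single linear operator $t$. If the homology is finite-dimensional, only the eigenvalues of $t$ contribute. In the other direction, if $t-a$ is onto for uncountably many $a\in\C$, then $t$ satisfies a polynomial equation.

\subsection{Schubert varieties and translated tori}
\label{subsec:intro bound}

Two further results of \cite{Su} follow from \eqref{eq:intro main}. The variety $\WW^i(X)$ gives rise to a finite collection $\CC_i(X)$ of subspaces of $H^1(X,\Q)$. If $\sigma_r(L)$ denotes the set of $r$-planes meeting $L$ non-trivially, then
\begin{equation}
\label{eq:intro bound}
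\Omega^i_r(X)\subseteq \Grass_r(H^1(X,\Q))\setminus\bigcup_{L\in\CC_i(X)}\sigma_r(L),
\end{equation}
with equality when $r=1$ (Theorem~\ref{thm:bound}). When the positive-dimensional components of $\WW^i(X)$ are translated subtori, there is an exact formula for every $r$ (Theorem~\ref{thm:tori}). We include complete proofs of both results. They are condensed versions of known arguments; the simplification claimed here concerns \eqref{eq:intro main}.

\subsection{Earlier work}
\label{subsec:intro earlier}

In \cite{Su}, the criterion is quoted from \cite{DF, PS10}. The proof in \cite{PS10} has three stages. First, $X$ is replaced by a finite complex \cite[Lemma 2.1]{PS10}. Next, the jump loci are identified with the supports of the Alexander modules, by means of localization, the K\"unneth spectral sequence, and Nakayama's lemma \cite[Theorem 3.6]{PS10}. Finally, one invokes the theorem of Dwyer and Fried, in which the passage from finite support to finite dimension is a form of the Nullstellensatz. A later and more general treatment of the second stage \cite[Theorem 2.5]{PS14} uses the same tools. One can trade the spectral sequence for a splitting argument over a local ring, but the commutative algebra remains.

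The proof below omits all three stages. Its only input from commutative algebra is that Laurent polynomial rings over $\C$ are Noetherian. In return, it uses the uncountability of $\C$, and it does not yield the identification of jump loci with supports, which is of interest in its own right.

The ingredients are classical. The exact sequence is the one Milnor used for infinite cyclic covers \cite{Mi}. The linear dependence argument in Lemma~\ref{lem:module} is Amitsur's \cite{Am}, and is familiar from the quick proof of the Nullstellensatz over $\C$. Treating commuting operators one at a time is a standard device in Taylor's theory of joint spectra \cite{Ta}; H\"uttemann and Quinn \cite{HQ} proceed in a similar way to study finite domination through Novikov rings. We have not seen these ingredients combined into a proof of \eqref{eq:intro main}.

\section{Free abelian covers and their chain complexes}
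\label{sect:setup}

We begin by putting the two sides of \eqref{eq:intro main} into coordinates.

\subsection{Planes, covers, and subtori}
\label{subsec:planes}

If $n=0$, then $X$ has no connected $\Z^r$-covers with $r\ge 1$, so assume $n\ge 1$. Let $\alpha\colon G\surj\Z^n$ be the maximal free abelian quotient. It identifies $H^1(X,\Z)$ with $\Z^n$, $H^1(X,\Q)$ with $\Q^n$, and $\widehat{G}^\circ$ with $(\C^\times)^n$. The map $\exp\colon\C^n\to(\C^\times)^n$ is taken coordinatewise, and $T_L=\exp(L\otimes\C)$ for any subspace $L\subseteq\Q^n$.

An epimorphism $\nu\colon G\surj\Z^r$ defines a regular cover $X^\nu\to X$. Its components $\nu_1,\dots,\nu_r\in H^1(X,\Z)$ span an $r$-plane $P_\nu\subseteq\Q^n$, which determines $\ker\nu$, and hence the cover. Every $r$-plane $P$ arises in this way: take for the $\nu_l$ a basis of $P\cap\Z^n$, which is a direct summand of $\Z^n$.

\begin{definition}
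\label{def:omega}
For $r\ge 1$, put
\[
\Omega^i_r(X)=\{P_\nu\in\Grass_r(\Q^n)\mid \dim_\C H_j(X^\nu,\C)<\infty \text{ for all } j\le i\}.
\]
\end{definition}

Composition with $\nu$ sends characters of $\Z^r$ to characters of $G$. Since $\nu$ is onto, the resulting map $\hat\nu\colon(\C^\times)^r\to\widehat{G}^\circ$ is injective. Its image is $T_{P_\nu}$, because $\hat\nu(e^{z_1},\dots,e^{z_r})=\exp(z_1\nu_1+\dots+z_r\nu_r)$.

\subsection{Complexes over Laurent polynomial rings}
\label{subsec:complexes}

Let $\Lambda_r=\C[t_1^{\pm1},\dots,t_r^{\pm1}]$, with $\Lambda_0=\C$. By a \emph{$\Lambda_r$-complex} we mean a chain complex $C=(C_j,\partial_j)_{j\ge0}$ of free $\Lambda_r$-modules in which $C_0,\dots,C_i$ have finite rank. For $\zeta\in(\C^\times)^r$, let $C(\zeta)$ be the complex of vector spaces obtained by setting $t_l=\zeta_l$ for all $l$. Define
\[
h(C)=\sum_{j\le i}\dim_\C H_j(C),
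\qquad
V(C)=\{\zeta\in(\C^\times)^r\mid h(C(\zeta))\ne0\}.
\]

The cellular chain complex $C=C_\bullet(X^\nu,\C)$ is a $\Lambda_r$-complex, with one basis element for each cell of $X$. By the definition of twisted homology, $C(\zeta)$ computes $H_*(X,\C_{\hat\nu(\zeta)})$. Therefore,
\begin{equation}
\label{eq:dictionary}
h(C)=\sum_{j\le i}b_j(X^\nu)
\qquad\text{and}\qquad
\#V(C)=\#\big(T_{P_\nu}\cap\WW^i(X)\big).
\end{equation}

\section{Proof of the finiteness criterion}
\label{sect:criterion}

In this section we show that the two quantities in \eqref{eq:dictionary} are finite or infinite together. Dimensions and cardinalities take values in $\{0,1,2,\dots,\infty\}$. A sum of such values, over any index set, is finite exactly when all its terms are finite and all but finitely many are zero.

\subsection{A lemma on modules}
\label{subsec:module}

In the next two lemmas, $r\ge1$ and $t=t_r$.

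\begin{lemma}
\label{lem:module}
Let $M$ be a finitely generated $\Lambda_r$-module. If
\[
\sum_{a\in\C^\times}\dim_\C M/(t-a)M<\infty,
\]
then $\dim_\C M<\infty$.
\end{lemma}

\begin{proof}
Let $x\in M$. For all but finitely many $a\in\C^\times$, there is an $x_a\in M$ with $(t-a)x_a=x$. This is an uncountable family of vectors in a space of at most countable dimension, so there is a relation $\sum_{a\in S}c_ax_a=0$, with $S$ finite and non-empty and all $c_a\ne0$. Multiplying by $\prod_{b\in S}(t-b)$ gives
\[
q(t)\,x=0,
\qquad\text{where}\quad
q(t)=\sum_{a\in S}c_a\prod_{b\in S\setminus\{a\}}(t-b).
\]
The polynomial $q$ is non-zero, since $q(a)\ne0$ for $a\in S$.

Taking the product of these polynomials over a finite set of generators, we obtain a non-zero polynomial $p$ with $p(t)M=0$. As $t$ is a unit, we may assume that $p=(t-a_1)\cdots(t-a_m)$ with all $a_l\in\C^\times$. In the filtration
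\[
M\supseteq(t-a_1)M\supseteq(t-a_1)(t-a_2)M\supseteq\dots\supseteq p(t)M=0,
\]
the $l$-th quotient is an image of $M/(t-a_l)M$, and so is finite-dimensional.
\end{proof}

\subsection{Removing one variable}
\label{subsec:step}

Write $u\sim v$ if $u$ and $v$ are both zero, both positive and finite, or both infinite. This is an equivalence relation, and it respects sums: if $u_a\sim v_a$ for all $a$, then $\sum u_a\sim\sum v_a$.

Given a $\Lambda_r$-complex $C$ and $a\in\C^\times$, let $C^a=C/(t-a)C$ be the $\Lambda_{r-1}$-complex obtained by setting $t=a$.

\begin{lemma}
\label{lem:step}
For every $\Lambda_r$-complex $C$, we have $h(C)\sim\sum_{a\in\C^\times}h(C^a)$.
\end{lemma}

\begin{proof}
Put $M=\bigoplus_{j\le i}H_j(C)$, so that $h(C)=\dim M$. By the Hilbert basis theorem, $M$ is a finitely generated $\Lambda_r$-module. Since $C$ is free, the sequence $0\to C\xrightarrow{\,t-a\,}C\to C^a\to0$ is exact. Its homology sequence breaks up into short exact sequences
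\[
0\to\coker\big(t-a\mid H_j(C)\big)\to H_j(C^a)\to\ker\big(t-a\mid H_{j-1}(C)\big)\to0.
\]
Adding dimensions over $j\le i$, we find that
\begin{equation}
\label{eq:sandwich}
\dim\coker(t-a\mid M)\le h(C^a)\le\dim\coker(t-a\mid M)+\dim\ker(t-a\mid M).
\end{equation}

If $M$ is infinite-dimensional, then $\sum_a h(C^a)=\infty$, by Lemma~\ref{lem:module} and the first inequality.

If $M$ is finite-dimensional, the kernel and the cokernel of $t-a$ have the same dimension $e_a$, and \eqref{eq:sandwich} becomes $e_a\le h(C^a)\le2e_a$. The sum $\sum_a e_a$ is the dimension of the span of the eigenvectors of the invertible operator $t$. It is finite, and it vanishes only if $M=0$. Thus $\sum_a h(C^a)\sim\sum_a e_a\sim\dim M$.
\end{proof}

\subsection{The induction}
\label{subsec:induction}

\begin{prop}
\label{prop:complex}
For every $r\ge0$ and every $\Lambda_r$-complex $C$, we have $h(C)\sim\#V(C)$.
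\end{prop}

\begin{proof}
If $r=0$, then $h(C)$ is finite, and $V(C)$ is empty or a point according as $h(C)$ is zero or not. If $r\ge1$, then $V(C)$ is the disjoint union of the sets $V(C^a)\times\{a\}$. By Lemma~\ref{lem:step} and induction on $r$,
\[
h(C)\sim\sum_{a\in\C^\times}h(C^a)\sim\sum_{a\in\C^\times}\#V(C^a)=\#V(C).\qedhere
\]
\end{proof}

\begin{theorem}[\cite{DF, PS10, Su}]
\label{thm:main}
Let $X$ be a connected CW-complex with finite $k$-skeleton, $k\ge1$. For all $i\le k$ and $r\ge1$,
\[
\Omega^i_r(X)=\{P\in\Grass_r(H^1(X,\Q))\mid \exp(P\otimes\C)\cap\WW^i(X)\text{ is finite}\}.
\]
\end{theorem}

\begin{proof}
Write $P=P_\nu$, apply Proposition~\ref{prop:complex} to $C_\bullet(X^\nu,\C)$, and use \eqref{eq:dictionary}.
\end{proof}

The Nullstellensatz, which we did not use, comes out as a special case.

\begin{example}
\label{ex:nss}
Take $i=0$, and let $C$ be the complex $\Lambda_r^m\to\Lambda_r$ given by generators of an ideal $I$. Then $h(C)=\dim\Lambda_r/I$, and $V(C)$ is the zero set of $I$. Proposition~\ref{prop:complex} says that this set is empty exactly when $I=\Lambda_r$, and finite exactly when $I$ has finite codimension.
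\end{example}

\begin{remark}
\label{rem:torsion}
Let $\nu\colon G\surj\Z^r\oplus F$, with $F$ a finite abelian group. Then $C_\bullet(X^\nu,\C)$ is a direct sum of $\Lambda_r$-complexes, one for each character of $F$. Applying Proposition~\ref{prop:complex} to each summand gives the criterion of Suciu, Yang, and Zhao \cite{SYZ15} for arbitrary abelian covers: $\sum_{j\le i}b_j(X^\nu)$ is finite if and only if only finitely many characters $\rho$ factoring through $\nu$ have $H_j(X,\C_\rho)\ne0$ for some $j\le i$.
\end{remark}

\section{The Schubert bound}
\label{sect:bound}

We now construct the arrangement $\CC_i(X)$ and deduce \eqref{eq:intro bound}.

\subsection{The characteristic arrangement}
\label{subsec:arr}

Following Dimca, Papadima, and Suciu \cite{DPS}, define the \emph{exponential tangent cone} of a set $W\subseteq(\C^\times)^n$ by
\[
\tau_1(W)=\{z\in\C^n\mid\exp(\lambda z)\in W\text{ for all }\lambda\in\C\}.
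\]
The first assertion of the next lemma goes back to Green and Lazarsfeld \cite{GL}, and the second to \cite{DPS}. The proof follows \cite[Lemma 2.3 and Theorem 5.5]{Su}.

\begin{lemma}
\label{lem:tau}
The set $W=\WW^i(X)$ is the common zero set of finitely many Laurent polynomials. Moreover, $\tau_1(W)$ is a finite union of subspaces of the form $L\otimes\C$, with $L\subseteq\Q^n$.
\end{lemma}

\begin{proof}
Let $C=C_\bullet(X^\alpha,\C)$, so that $W=V(C)$, and let $c_j$ be the rank of $C_j$. For $j\le i$, we have $H_j(C(\rho))\ne0$ if and only if $\rank\partial_j(\rho)+\rank\partial_{j+1}(\rho)<c_j$, that is, if and only if all $c_j\times c_j$ minors of the block matrix $\partial_j\oplus\partial_{j+1}$ vanish at $\rho$. Hence $W$ is Zariski closed. By the Hilbert basis theorem, finitely many equations define it.

Let $S\subset\Z^n$ be the finite set of exponents occurring in these equations, and let $f=\sum_{u\in S}f_ut^u$ be one of them. The functions $\lambda\mapsto e^{\lambda w}$, for distinct $w\in\C$, are linearly independent. Thus $f(\exp(\lambda z))=\sum_u f_ue^{\lambda(u\cdot z)}$ vanishes identically if and only if the coefficients $f_u$ add up to zero on each fiber of the map $S\to\C$, $u\mapsto u\cdot z$.

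For $z\in\tau_1(W)$, put
\[
L_z=\{x\in\Q^n\mid u\cdot x=v\cdot x\text{ whenever }u,v\in S\text{ and }u\cdot z=v\cdot z\}.
\]
Then $z\in L_z\otimes\C$. If $z'\in L_z\otimes\C$, the fibers for $z'$ are unions of fibers for $z$, and so $z'\in\tau_1(W)$. Hence $\tau_1(W)$ is the union of the subspaces $L_z\otimes\C$. There are only finitely many of these, since $S$ is finite.
\end{proof}

\begin{definition}
\label{def:arr}
The \emph{characteristic arrangement} $\CC_i(X)$ is the set of maximal subspaces $L\subseteq\Q^n$ with $L\otimes\C\subseteq\tau_1(\WW^i(X))$.
\end{definition}

By Lemma~\ref{lem:tau}, this set is finite, and $\tau_1(\WW^i(X))=\bigcup_{L\in\CC_i(X)}L\otimes\C$.

\subsection{The bound}
\label{subsec:bound}

The \emph{special Schubert variety} of a subspace $L\subseteq\Q^n$ is $\sigma_r(L)=\{P\in\Grass_r(\Q^n)\mid P\cap L\ne\{0\}\}$.

\begin{theorem}[{\cite[Theorems 6.1, 6.4, and 7.4]{Su}}]
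\label{thm:bound}
For all $i\le k$ and $r\ge1$,
\[
\Omega^i_r(X)\subseteq\Grass_r(\Q^n)\setminus\bigcup_{L\in\CC_i(X)}\sigma_r(L).
\]
Equality holds when $r=1$.
\end{theorem}

\begin{proof}
If $0\ne z\in P\cap L$ with $L\in\CC_i(X)$, then $T_P\cap\WW^i(X)$ contains the infinite set $\exp(\C z)$. By Theorem~\ref{thm:main}, $P\notin\Omega^i_r(X)$.

Conversely, suppose $r=1$ and $P\notin\Omega^i_1(X)$. By Theorem~\ref{thm:main}, each equation of $\WW^i(X)$ restricts on $T_P\cong\C^\times$ to a Laurent polynomial in one variable with infinitely many zeros. Hence $T_P\subseteq\WW^i(X)$. This means that $P\otimes\C\subseteq\tau_1(\WW^i(X))$, and so $P\subseteq L$ for some $L\in\CC_i(X)$.
\end{proof}

\section{The case of translated tori}
\label{sect:tori}

Finally, we evaluate the right side of \eqref{eq:intro main} when $\WW^i(X)$ is made up of cosets of subtori. For a subspace $L\subseteq\Q^n$ and a point $\rho\in(\C^\times)^n$, put
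\[
\sigma_r(L,\rho)=\{P\in\sigma_r(L)\mid\rho\in T_{P+L}\}.
\]

\subsection{Intersecting two cosets}
\label{subsec:cosets}

The following fact belongs to the intersection theory of translated subtori, developed in \cite{Hi, SYZ13}.

\begin{lemma}
\label{lem:cosets}
For $P\in\Grass_r(\Q^n)$, the set $T_P\cap\rho T_L$ is infinite if and only if $P\in\sigma_r(L,\rho)$.
\end{lemma}

\begin{proof}
The intersection is non-empty exactly when $\rho\in T_PT_L=T_{P+L}$, and in that case it is a coset of $T_P\cap T_L$. If $P\cap L\ne\{0\}$, this group contains the infinite group $T_{P\cap L}$. If $P\cap L=\{0\}$, the integer vectors $u$ orthogonal to $P$ or to $L$ generate a subgroup of finite index $N$ in $\Z^n$. Every $\zeta\in T_P\cap T_L$ satisfies $\zeta^u=1$ for these $u$. Hence its coordinates are $N$-th roots of unity, and the group is finite.
\end{proof}

\subsection{An exact formula}
\label{subsec:formula}

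\begin{theorem}[{\cite[Theorem 8.4 and Corollary 6.2]{Su}}]
\label{thm:tori}
Suppose that
\[
\WW^i(X)=Z\cup\rho_1T_{L_1}\cup\dots\cup\rho_sT_{L_s},
\]
where $Z$ is finite, $\rho_l\in(\C^\times)^n$, and the $L_l$ are subspaces of $\Q^n$. Then, for all $r\ge1$,
\[
\Omega^i_r(X)=\Grass_r(\Q^n)\setminus\bigcup_{l=1}^{s}\sigma_r(L_l,\rho_l).
\]
If all $\rho_l$ equal $1$, the inclusion in Theorem~\ref{thm:bound} is an equality for every $r$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, $P\notin\Omega^i_r(X)$ if and only if $T_P\cap\rho_lT_{L_l}$ is infinite for some $l$. The formula now follows from Lemma~\ref{lem:cosets}. If all $\rho_l$ equal $1$, then $\sigma_r(L_l,\rho_l)=\sigma_r(L_l)$, and each $L_l$ lies in a member of $\CC_i(X)$. This gives the inclusion opposite to the one in Theorem~\ref{thm:bound}.
\end{proof}

\end{document}
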